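\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\hi}{{\rm hi}}

\begin{document}

\title[Self-sustained oscillations in a dilute array]{Self-sustained oscillations of spring-mounted bodies\\ of arbitrary shape in a dilute array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bifurcation theorems for a spring-mounted rigid body in a three-dimensional Navier--Stokes stream assume that an eigenvalue crosses the imaginary axis. We prove, with no spectral assumption, that oscillations do occur when copies of the body are arranged in a dilute lattice and the stream is parallel to a lattice plane but to no lattice vector. The shape, the mass and the stiffness are arbitrary. For every Reynolds number above an explicit value and outside a discrete set, every sufficiently dilute array has a linearly unstable equilibrium. It also has a family of time-periodic motions in which all the bodies vibrate. For spheres in a simple cubic lattice the explicit value is $4\sqrt{210}/\pi=18.45\ldots$

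{\bf Primary AMS code.} 76D05, 74F10, 35B32, 35B10, 76E05
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A structure exposed to a steady stream may vibrate although none of the data depends on time. This is the central phenomenon in the theory of flow-induced oscillations, for single structures and for arrays such as tube bundles \cite{Bl,PPL}. The standard model couples the Navier--Stokes equations with rigid bodies held by linear springs.

Bonheure, Galdi and Gazzola \cite{BGG1} studied this model for a three-dimensional body of arbitrary shape on an undamped spring. They constructed equilibria for every Reynolds number $\lambda$ and gave criteria for uniqueness, stability and steady bifurcation. In \cite{BGG2} they showed that time-periodic motions branch off, \emph{provided} a simple, non-resonant pair of eigenvalues crosses the imaginary axis; see also \cite{Ga22}. Whether such a crossing takes place is left to numerical computation. We know of no published proof that it does for the flow past a sphere, or past an array of spheres or other prescribed bodies. The computer-assisted Hopf bifurcation in \cite{AK} concerns a forced planar flow without obstacles.

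The purpose of this paper is to prove that oscillations occur, for \emph{every} shape, mass and stiffness, when the body is repeated along a lattice of large spacing $\ell$. Each copy has its own spring, there is no body force, and the mean velocity of the liquid is constant. The lattice consists of horizontal layers at distance $\ell$, with one body per area $A\ell^2$. The stream is horizontal and parallel to no lattice vector. If $D_0$ is the Stokes drag of the body at unit speed, our condition is
\[
\lambda>12\sqrt{210}\,A/D_0 ,
\]
with $\lambda$ outside a discrete set that depends only on the body. Then, for all large $\ell$, the array has an unstable equilibrium and a family of time-periodic motions; see Theorem \ref{main} and Corollary \ref{cor}. For a cubic array of spheres $\lambda>18.46$ suffices. By comparison, computations place the first instability of a single fixed sphere near $\lambda=210$ \cite{NA}.

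The mechanism is the following. The flow near each body is close to the flow past the isolated body, which is not small and not explicit. On the scale $\ell$, however, only the force on the body matters. The wakes fill the layers and merge into a piecewise parabolic shear flow, whose Reynolds number is proportional to this force and independent of $\ell$. The force is at least the Stokes drag, so for large $\lambda$ the shear flow is unstable to long waves. The stream carries these waves past the bodies and makes them vibrate.

The long-wave instability of periodic shear flows is classical. It goes back to Meshalkin and Sinai \cite{MS} and to Yudovich \cite{Yu}; a proof for general profiles is given by Colombo, Dolce, Montalto and Ventura \cite{CDMV}. The description of dilute arrays by periodic fundamental solutions is due to Hasimoto \cite{Ha} and, for small Reynolds numbers, to Cheng and Papanicolaou \cite{CP}. Our contribution is to carry the instability over to the full fluid-solid problem at finite $\lambda$, and to obtain nonlinear oscillations from it. There are two main difficulties. First, the spectral problem has two length scales, and the force on a body is invisible in the energy norm of a long wave. We use Besov norms that see both scales. Second, the higher harmonics of the wave could resonate with modes of the isolated body, whose spectrum is unknown. We avoid these resonances by moving along the curve of neutral wave vectors.

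We do not settle the case of a single body in an unbounded liquid, nor the stability of the periodic motions. The proof gives no explicit lower bound for $\ell$.

Section \ref{s2} sets up the equations, and Section \ref{s3} introduces the spaces and operators. Section \ref{s41} deals with the isolated body. The main theorem is stated in Section \ref{s42} and proved in Sections \ref{s43} and \ref{s44}.

\section{Formulation of the Problem}\label{s2}

The body $\Omega_0\ni0$ is the closure of a bounded $C^2$ domain with connected complement $\Omega$. Let $L$ be its diameter and $\nu$ the kinematic viscosity. We scale lengths with $L$, times with $L^2/\nu$ and velocities with $\nu/L$. The stream is then $V=\lambda e_1$, where $\lambda>0$ is the Reynolds number. As in \cite{BGG1}, $\omega_{\sf n}>0$ is the natural frequency of the spring, $\varpi>0$ is the ratio of the mass of a volume $L^3$ of liquid to that of the body, $\mathbb T$ is the Cauchy stress, and the normal ${\bf n}$ points into the body. We call $e_3$ vertical and write $F'$ for the horizontal part of a vector $F$.

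The equilibria of the \emph{isolated body} are given by the solutions of
\begin{equation}\label{ext}
\begin{gathered}
V\cdot\nabla u_0-\Delta u_0+u_0\cdot\nabla u_0+\nabla p_0=0,\quad \Div u_0=0\quad\text{in }\Omega,\\
u_0=-V\ \text{ in }\Omega_0,\qquad u_0\in \dot H^1(\R^3)\subset L^6(\R^3).
\end{gathered}
\end{equation}
The force on the body is $F=-\int_{\partial\Omega}\mathbb T\,{\bf n}$. We use the following classical facts \cite[Chapter X]{Ga11}. Every solution satisfies $u_0\in L^r$ for all $r>2$, $D^2u_0\in L^2(\Omega)$, and the energy equality $\|\nabla u_0\|_2^2=\lambda F_1$. The norm $\|\nabla u_0\|_2$ is bounded when $\lambda$ is bounded, and the solution is unique for small $\lambda$. The energy equality gives
\begin{equation}\label{drag}
F_1\ge\lambda D_0,\qquad D_0:=\min\{\|\nabla\varphi\|_2^2:\ \varphi\in\dot H^1,\ \Div\varphi=0,\ \varphi=e_1\text{ in }\Omega_0\}>0 .
\end{equation}
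The number $D_0$ is the Stokes drag. It equals $3\pi$ for a sphere.

Let $\Gamma=\Gamma'\times\mathbb Z$, where $\Gamma'$ is a horizontal lattice whose cell has area $A$. We assume throughout that
\begin{equation}\label{H}
\text{no nonzero vector of $\Gamma'$ is parallel to $e_1$.}
\end{equation}
This excludes only countably many rotations of a given $\Gamma'$. Let $\Gamma^*=\{g: g\cdot\Gamma\subset2\pi\mathbb Z\}$. Then \eqref{H} means that every $g\in\Gamma^*$ with $g_1=0$ is vertical.

The \emph{array} consists of the bodies $\mathscr B_\gamma(t)=\Omega_0+\ell\gamma+\chi_\gamma(t)$, $\gamma\in\Gamma$. Its motion is governed by
\begin{equation}\label{array}
\begin{gathered}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla p=0,\quad\Div v=0\quad\text{outside the bodies},\\
v=\dot\chi_\gamma\ \text{ in }\mathscr B_\gamma(t),\qquad
\ddot\chi_\gamma+\omega_{\sf n}^2\chi_\gamma+\varpi\int_{\partial\mathscr B_\gamma(t)}\mathbb T\,{\bf n}=0 .
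\end{gathered}
\end{equation}
The spatial mean of $v$ is required to be $V$. As usual, the flow is maintained by the mean pressure gradient. Set $m=\varpi^{-1}-|\Omega_0|$ and $K=\omega_{\sf n}^2/\varpi$. The weak form of \eqref{array} is
\begin{equation}\label{weak}
\int_{\R^3}\big(\partial_tv\cdot\varphi+(\nabla v-v\otimes v):\nabla\varphi\big)+\sum_\gamma(m\ddot\chi_\gamma+K\chi_\gamma)\cdot\hat\varphi_\gamma=0
\end{equation}
for all compactly supported solenoidal $\varphi\in H^1$ that equal a constant $\hat\varphi_\gamma$ in each body.

In an \emph{equilibrium} of the array, $v=V+u$ with $u$ steady, $\ell\Gamma$-periodic and of zero mean, and all the $\chi_\gamma$ equal the same constant. We shift the origin by this constant. From now on, $\chi_\gamma$ is the displacement from equilibrium.

To fix the domain, take $\tau\in C_0^\infty(B_3)$ with $\tau=1$ in $B_2$, where $B_R=\{|x|<R\}$. Near a body with small displacement $\chi$, put
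\begin{equation}\label{piola}
x=y+\tau(y)\chi,\qquad v(x)=\frac{\tilde v(y)+(\tilde v(y)\cdot\nabla\tau(y))\chi}{1+\chi\cdot\nabla\tau(y)},
\end{equation}
and transform $\varphi$ in the same way. This Piola transformation preserves solenoidality, the spatial mean and the values in the bodies. For each body it adds to \eqref{weak} integrals over $B_3$ of terms of the form
\begin{equation}\label{terms}
c\,\partial_t\tilde v\,\tilde\varphi,\qquad c\,\{\tilde v,\nabla\tilde v,\tilde v\otimes\tilde v\}\{\tilde\varphi,\nabla\tilde\varphi\},\qquad \tilde c\,\dot\chi\,\{\tilde v,\nabla\tilde v\}\,\tilde\varphi .
\end{equation}
The coefficients $c(y,\chi)$, $\tilde c(y,\chi)$ are smooth in $y$ and analytic in $\chi$, and $c(y,0)=0$.

A field is called \emph{$q$-Bloch}, $q\in\R^3$, if $w(x+\ell\gamma)=e^{iq\cdot\gamma}w(x)$ for $\gamma\in\Gamma$. We identify a distribution supported inside one cell with its $q$-Bloch extension. For perturbations $e^{st}w$ of $\tilde v$, with $w$ $q$-Bloch and $\chi_\gamma=e^{st+iq\cdot\gamma}\chi$, the linearized problem is
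\begin{equation}\label{lin}
\begin{gathered}
sw+V\cdot\nabla w-\Delta w+\nabla p=b+f,\quad\Div w=0\quad\text{in }\R^3,\\
w=s\chi\ \text{ in }\Omega_0,\qquad (ms^2+K)\chi+\langle f\rangle=0,\\
b:=-\Div(u\otimes w+w\otimes u)-(H_0+sH_1)\chi .
\end{gathered}
\end{equation}
The terms $H_j\chi\in H^{-1}$ come from \eqref{terms}. They are supported in $B_3$ and depend continuously on $u|_{B_3}\in H^1$. The unknown $f$ is the reaction of the rigidity constraint, and $\langle f\rangle\in\C^3$ is its integral. More precisely, $f\in\cH'$, where $\cH$ is the space of solenoidal fields in $H^1(\Omega_0)$. We extend $f$ by zero on the orthogonal complement of $\cH$, so that it becomes an element of $H^{-1}(\R^3)$ supported in $\Omega_0$. Since $\Omega$ is connected, there is a bounded extension operator $E$ from $\cH$ to the solenoidal fields in $H_0^1(B_2)$ \cite[Section III.3]{Ga11}. We use \eqref{lin} for the isolated body as well, and then write $\ell=\infty$.

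\begin{rem}\label{transl}
Translating a steady flow and all the bodies by $\chi$ gives a steady flow with the same forces. Pull it back by \eqref{piola} and differentiate at $\chi=0$. This shows that $z_\chi=\operatorname{curl}\big((\tau-1)(V+u)\times\chi\big)$, with $\tau$ periodized, satisfies the first line of \eqref{lin} with $s=0$, $q=0$ and $f=0$. The field $z_\chi$ vanishes in $\Omega_0$. It has zero mean if $\ell<\infty$, and it lies in $H^1$ if $\ell=\infty$. Subtracting it reduces the steady problem \eqref{lin} to the one for fixed bodies, after which $K\chi=-\langle f\rangle$.
\end{rem}

\section{Functional framework}\label{s3}

\subsection{Notation and Function Spaces}
Let $Q$ be a fundamental parallelepiped of $\Gamma$ centered at $0$. Norms are taken over $Q_\ell=\ell Q$, with $Q_\infty=\R^3$. We always assume $\ell$ large, and constants do not depend on $\ell$ or $q$ unless $\ell$ has been fixed. A $q$-Bloch field has the expansion
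\[
w=\sum_{g\in\Gamma^*}w[g]\,e^{i\xi\cdot x},\qquad \xi=(g+q)/\ell .
\]
For $\ell=\infty$ we use the Fourier integral instead. Put $\rho(\xi)=\max\{|\xi|,1/\ell\}$. For $N=1,\frac12,\frac14,\dots$, let $w_N$ be the part of $w$ with $N/2<\rho\le N$, and let $w_\hi$ be the part with $\rho>1$. A block $w_N$ has at most $C(N\ell)^3$ modes. Hence Bernstein's inequalities hold uniformly:
\begin{equation}\label{bern}
\|w_N\|_\infty\le CN^{3/2}\|w_N\|_2,\qquad \|w_N\|_2\le CN^{3/2}\|w\|_1 .
\end{equation}
For $\sigma\in\{\frac12,\frac32\}$ we define the Banach spaces $X^\sigma=X^\sigma_\ell$ and $Y^\sigma$ of sums $\sum w_N+w_\hi$ by the norms
\[
\|w\|_{X^\sigma}=\sum_NN^\sigma\|w_N\|_2+\|\nabla w_\hi\|_2,\qquad
\|M\|_{Y^\sigma}=\sum_NN^{\sigma-1}\|M_N\|_2+\|M_\hi\|_2 .
\]
We have uniform embeddings $X^{1/2}\subset X^{3/2}\subset H^1_{\rm loc}$, $X^{1/2}\subset L^6$ and $L^{4/3}\cap L^2\subset Y^\sigma$. For $\ell<\infty$ both $X^\sigma$ coincide with $H^1$ as sets. For $\ell=\infty$ we have $X^{1/2}\subset\dot H^1\subset X^{3/2}$, and $C_0^\infty$ is dense in $X^{1/2}$.

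Fix $c_0,s_0>0$. The parameters are called \emph{admissible} in the following three cases:
\begin{itemize}
\item the \emph{steady case}: $\ell<\infty$, $s=0$, $q=0$;
\item the \emph{unsteady case}: $\ell<\infty$, $q\notin\Gamma^*$, $\re s\ge0$, $c_0/\ell\le|s|\le s_0$;
\item the isolated body: $\ell=\infty$, $s\in i\R$, $|s|\le s_0$.
\end{itemize}
Let $\Pi(\xi)$ be the orthogonal projection onto $\xi^\perp$. The Oseen resolvent $\cO$ is the Fourier multiplier
\[
\Pi(\xi)\,(s+i\lambda\xi_1+|\xi|^2)^{-1},
\]
which is set equal to $0$ at $\xi=0$. For admissible parameters and $\xi\neq0$,
\begin{equation}\label{symb}
|s+i\lambda\xi_1+|\xi|^2|\ge c\,\rho(\xi)^2 .
\end{equation}
Indeed, the real part is at least $|\xi|^2$. In the unsteady case the modulus is also at least $c_0/(2\ell)$ when $|\xi|\le c_0/(2\lambda\ell)$.

\subsection{Basic Estimates}
The first lemma is a version of a standard product law in Besov spaces.

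\begin{lem}\label{prod}
If $u$ is periodic and $w$ is $q$-Bloch, or if $\ell=\infty$, then $\|u\otimes w\|_{Y^\sigma}\le C\|u\|_{X^{1/2}}\|w\|_{X^\sigma}$.
\end{lem}

\begin{proof}
Sobolev's inequality bounds $u_\hi\otimes w_\hi$ in $L^1\cap L^2$. For the other products, count the high part as a block with $N=2$. Given blocks $u_J$ and $w_M$, let $N_-$ and $N_+$ be the smaller and the larger of $J,M$. We claim that
\[
\|u_J\otimes w_M\|_{Y^\sigma}\le CN_+^{\sigma-1}N_-^{3/2}\|u_J\|_2\|w_M\|_2 .
\]
If $N_-\le N_+/8$, the product has only blocks comparable to $N_+$, and we bound the lower factor in $L^\infty$ by \eqref{bern}. Otherwise we use the $L^1$ norm of the product in \eqref{bern} and sum $N^{\sigma+1/2}$ over $N\le2N_+$; a high part, if present, is estimated as before. Finally, $N_+^{\sigma-1}N_-^{3/2}\le J^{1/2}M^\sigma$.
\end{proof}

\begin{lem}\label{oseen}
For admissible parameters, $\|\cO\Div M\|_{X^\sigma}\le C\|M\|_{Y^\sigma}$. If $\|h\|_{H^{-1}}\le1$ and $h$ is supported in a fixed ball, then
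\begin{equation}\label{h1}
\|\nabla(\cO h)_\hi\|_2\le C,\qquad N^{3/2}\|(\cO h)_N\|_2\le CN .
\end{equation}
If moreover $s=0$, then
\begin{equation}\label{h2}
N^{1/2}\|(\cO h)_N\|_2\le C\min\{1,\ (N/\lambda)^{1/2}+(N\ell)^{-1/2}\}.
\end{equation}
For $s=0$ the constants do not depend on $\lambda$.
\end{lem}

\begin{proof}
The first bound and \eqref{h1} follow from \eqref{symb} and from $|h[g]|\le C\ell^{-3}$ for $|\xi|\le1$. There are at most $C(N\ell)^2$ points $g\in\Gamma^*$ with $|g|\le N\ell$ and $j\le|g_1|<j+1$. So for $s=0$,
\[
\|(\cO h)_N\|_2^2\le C\ell^{-3}(N\ell)^2\sum_{j\ge0}\frac1{N^4+\lambda^2j^2\ell^{-2}}\le C\Big(\frac1{\ell N^2}+\frac1\lambda\Big).
\]
Together with \eqref{h1} this gives \eqref{h2}. For $\ell=\infty$ the sums become integrals.
\end{proof}

\begin{lem}\label{single}
For admissible parameters, the map $S:\cH'\to\cH$, $Sf=\cO f|_{\Omega_0}$, satisfies $\re\langle f,\overline{Sf}\rangle\ge c\|f\|^2$. Hence $S$ and $S^{-1}$ are uniformly bounded. For $s=0$ this is uniform for bounded $\lambda$.
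\end{lem}

\begin{proof}
Let $w=\cO f$. Plancherel's identity gives $\re\langle f,\bar w\rangle\ge\|\nabla w\|_2^2$. Testing the equation of $w$ with extensions $E\phi$, which have zero mean, gives $\|f\|\le C\|w\|_{H^1(B_2)}\le C\|w\|_{X^{3/2}}$. By \eqref{h1}, the lowest block contributes at most $C\|f\|/\ell$ to the last norm. The other blocks contribute at most $C\|\nabla w\|_2$. Thus $\|f\|\le C\|\nabla w\|_2$ for large $\ell$, and the Lax--Milgram lemma applies.
\end{proof}

\subsection{The Relevant Operators}
Set $\cE=\cO S^{-1}$ and $\cG b=\cO b-\cE(\cO b|_{\Omega_0})$. With $s=0$, the equilibria of the array or of the isolated body are the real zeros in $X^{1/2}$ of
\[
\Phi(u)=u+\cE V+\cG\Div(u\otimes u).
\]
The derivative of $\Phi$ is the linearization for fixed bodies,
\[
\cL^0w=w+\cG\Div(u\otimes w+w\otimes u).
\]
Problem \eqref{lin} is the equation $\cL(w,\chi)=0$, where
\begin{equation}\label{L}
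\cL(w,\chi)=\big(w-\cO(b+f),\ (ms^2+K)\chi+\langle f\rangle\big),\qquad f=S^{-1}(s\chi-\cO b|_{\Omega_0}).
\end{equation}
For $u\in X^{1/2}$, the operators $\cL^0$ on $X^\sigma$ and $\cL$ on $X^{3/2}\times\C^3$ are compact perturbations of the identity. For $\ell<\infty$ this is Rellich's theorem. For $\ell=\infty$, write $u=a+r$ with $a\in C_0^\infty$ and $\|r\|_{X^{1/2}}$ small, and use Lemma \ref{prod}.

The same splitting shows that for $\ell=\infty$ the null space of $\cL^0$ is the same in $X^{1/2}$ and in $X^{3/2}$. Indeed, the term with $r$ is a contraction in both spaces, and the term with $a$ maps $X^{3/2}$ into $X^{1/2}$.

We shall also use the variational form of \eqref{lin} for $s\ne0$. Let $\cV_q$ be the space of solenoidal $q$-Bloch $H^1$ fields $w$ that equal a constant $\hat w$ in $\Omega_0$. For $\ell=\infty$ take fields in $H^1(\R^3)$. With $\chi=\hat w/s$, problem \eqref{lin} says that $\mathfrak a_s(w,\varphi)=0$ for all $\varphi\in\cV_q$, where
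\[
\mathfrak a_s(w,\varphi)=(sw+V\cdot\nabla w,\varphi)+(\nabla w,\nabla\varphi)-\langle b,\bar\varphi\rangle+(ms^2+K)\chi\cdot\overline{\hat\varphi}.
\]
For $\ell<\infty$ this form is a compact perturbation of the $H^1$ scalar product. The space $\cV_q$ is the range of the projection
\[
w\mapsto\Pi w-E\big(\Pi w|_{\Omega_0}-\text{its average over }\Omega_0\big).
\]
After conjugation with $e^{iq\cdot x/\ell}$, this projection is real-analytic in $q\notin\Gamma^*$. So the forms $\mathfrak a_s$ define, locally in $(s,q)$, a real-analytic family of Fredholm operators of index $0$.

\begin{lem}\label{high}
If $s\in i\R$ and $|s|$ is large enough in terms of $\|u\|_{X^{1/2}}$, uniformly in $\ell\le\infty$ and $q$, then
\[
|\mathfrak a_s(w,w)|\ge c\,(\|\nabla w\|_2^2+|s|\,\|w\|_2^2)\qquad\text{for all }w\in\cV_q .
\]
\end{lem}

\begin{proof}
The principal part is $\|\nabla w\|_2^2+s(\|w\|_2^2+m|\hat w|^2)$. The bracket is at least $c\|w\|_2^2$, because $m+|\Omega_0|>0$. The remaining terms are bounded by $\frac14\|\nabla w\|_2^2+C\|w\|_2^2$ when $|s|\ge1$. This follows from $|\hat w|\le C\|w\|_2$ and $\|u\otimes w\|_2\le C\|u\|_6\|w\|_2^{1/2}\|w\|_{H^1}^{1/2}$.
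\end{proof}

\section{Main results}

\subsection{Regular Equilibria of the Isolated Body}\label{s41}
Let $u_0$ solve \eqref{ext}, and suppose that $\cL^0$ is injective. Then there is a unique pair $w\in e_3+X^{3/2}$, $f\in\cH'$ with
\begin{equation}\label{Z}
w-e_3=\cO\big(f-\Div(u_0\otimes w+w\otimes u_0)\big),\qquad w=0\ \text{ in }\Omega_0 .
\end{equation}
Here we used $u_0\otimes e_3\in Y^{3/2}$. The vector $Z=-\langle f\rangle$ is the linear response of the force to a vertical cross-wind. We call $u_0$ \emph{regular} if $\cL^0$ is injective and $Z\ne0$.

\begin{theo}\label{regular}
There is a set $\Sigma\subset(0,\infty)$, depending only on $\Omega_0$ and with finitely many points in each bounded interval, such that \eqref{ext} has a regular solution for every $\lambda\notin\Sigma$.
\end{theo}

\begin{proof}
The multiplier $i\xi_1/(i\lambda\xi_1+|\xi|^2)$ is bounded by $1/\lambda$. A Neumann series then shows that $\Phi$ is real-analytic in $(\lambda,u)\in(0,\infty)\times X^{1/2}$. The same holds for $\cL^0$ on $X^{3/2}$.

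\emph{Small $\lambda$.} By \eqref{h2}, the norms of $\cE$ and $\cG\Div$, as maps into $X^{1/2}$, are $O(|\log\lambda|)$. The contraction principle gives a zero of $\Phi$ with $\|u_0\|_{X^{1/2}}=O(\lambda|\log\lambda|)$, and $\cL^0\to I$ as $\lambda\to0$. The bounds in $X^{3/2}$ are uniform in $\lambda$. Hence $f=-S^{-1}e_3+o(1)$ in \eqref{Z}, and $Z\cdot e_3\ge c>0$ by Lemma \ref{single}. So the unique solution for small $\lambda$ is regular.

\emph{Compactness} (compare \cite{Ga07}). Let $(\lambda_j,u_j)$ be zeros of $\Phi$ with $\lambda_j\to\lambda>0$. The $u_j$ are bounded in $\dot H^1$, so their reactions $f_j$ are bounded in $\cH'$. A subsequence converges weakly to a solution $u$, and the forces converge. By the energy equality, $u_j\to u$ in $\dot H^1$.

The set where $|\xi|/|i\lambda\xi_1+|\xi|^2|>t$ has measure at most $C/(\lambda t^4)$. By H\"ormander's theorem \cite[Theorem 1.11]{Ho}, a multiplier in weak $L^4$ maps $L^p$ to $L^r$ when $p\le2\le r$ and $1/p=1/r+1/4$. Hence
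\begin{equation}\label{horm}
\|\cO\Div M\|_r\le C\lambda^{-1/4}\|M\|_p,\qquad 2\le r\le4 .
\end{equation}
Taking $r=4$ and optimizing over $\lambda$ yields, for solenoidal fields,
\[
\|u\|_4\le C\|\nabla u\|_2^{3/4}\|\partial_1u\|_{\dot H^{-1}}^{1/4}.
\]
The equation gives $\lambda_j\|\partial_1u_j\|_{\dot H^{-1}}\le C+\|u_j\|_4^2$. So $\partial_1u_j$ is bounded in $\dot H^{-1}$, and $u_j\to u$ in $L^4$. Now write
\[
u_j+\cO\Div(1_{|x|>R}\,u_j\otimes u_j)=\cO f_j-\cO\Div(1_{|x|\le R}\,u_j\otimes u_j).
\]
The right side is bounded in $L^4\cap L^{5/2}$ by Lemma \ref{oseen} and \eqref{bern}. For large $R$, \eqref{horm} shows that $w\mapsto\cO\Div(1_{|x|>R}\,u_j\otimes w)$ has norm at most $\frac12$ in both $L^4$ and $L^{5/2}$. Thus $u_j$ is bounded in $L^{5/2}$. It follows that $u_j\otimes u_j$ converges in $L^{4/3}\cap L^2\subset Y^{1/2}$, and so $u_j\to u$ in $X^{1/2}$.

\emph{Continuation.} We use the analytic continuation theorem of Dancer; see \cite[Theorem 9.1.1]{BT} and, for a nondegenerate starting point, \cite[Theorem B.1]{CWW}. It applies to a real-analytic map whose derivative in $u$ is Fredholm of index $0$, and whose zeros over compact $\lambda$-intervals form compact sets. It states that the local branch through a nondegenerate zero extends to a continuous curve of zeros that has a real-analytic parametrization near each point. Either this curve is a closed loop, or it leaves every compact set at both ends and passes at most once through each nondegenerate zero.

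Start from the solutions with small $\lambda$. The curve is not a loop, since $\lambda\to0$ at one end. By uniqueness for small $\lambda$, we must have $\lambda\to\infty$ at the other end. In each analytic chart, $(\cL^0)^{-1}$ either exists nowhere or is meromorphic, and in the second case $Z$ is meromorphic too. So in each chart the irregular points either fill the chart or are isolated. By connectedness and the first step, they are isolated along the whole curve. Let $\Sigma$ be the set of their values of $\lambda$.
\end{proof}

\subsection{Instability and Oscillations of the Array}\label{s42}

\begin{theo}\label{main}
Let $\Gamma$ satisfy \eqref{H}, and let $\omega_{\sf n},\varpi>0$. Let $u_0$ be a regular solution of \eqref{ext} whose force satisfies
\begin{equation}\label{crit}
|F'|>12\sqrt{210}\,A .
\end{equation}
Then the following statements hold for all sufficiently large $\ell$.
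\begin{itemize}
\item[(a)] The array has an equilibrium $V+u_\ell$, and $u_\ell\to u_0$ in $H^1_{\rm loc}$ as $\ell\to\infty$.
\item[(b)] This equilibrium is linearly unstable: for some $q\in\R^3$, problem \eqref{lin} has a nontrivial solution with $\re s\ge c\,\ell^{-2}$, where $c>0$ does not depend on $\ell$.
\item[(c)] For every small $\varepsilon>0$, problem \eqref{array} has a time-periodic solution with mean velocity $V$ such that
\[
\chi_\gamma(t)=\varepsilon\re\big(\chi_*\,e^{i(q\cdot\gamma-\zeta t)}\big)+O(\varepsilon^2),\qquad \chi_*\in\C^3\setminus\{0\}.
\]
Here $\chi_*$ does not depend on $\varepsilon$, while $q$ and $\zeta$ converge as $\varepsilon\to0$. The period is $2\pi/|\zeta|$, where $\zeta=\lambda q_1/\ell+O(\ell^{-2})\neq0$. Moreover $\chi_\gamma\in C^2$, and $\tilde v-V-u_\ell=O(\varepsilon)$ in $C^1(\R;H^1)$, uniformly over the cells.
\end{itemize}
\end{theo}

Theorems \ref{regular} and \ref{main}, together with \eqref{drag}, give a statement with no hypothesis on the flow.

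\begin{cor}\label{cor}
For every body, all $\omega_{\sf n},\varpi>0$, every lattice satisfying \eqref{H}, and every
\[
\lambda>12\sqrt{210}\,A/D_0,\qquad\lambda\notin\Sigma,
\]
each sufficiently dilute array has a linearly unstable equilibrium and time-periodic motions in which every body oscillates. For spheres in a simple cubic lattice the condition is $\lambda>4\sqrt{210}/\pi$, $\lambda\notin\Sigma$.
\end{cor}

\begin{rem}
The oscillations are not forced. The solutions in {\rm(c)} satisfy
\[
v(x+\ell\gamma,t)=v(x,t-q\cdot\gamma/\zeta),
\]
and $q_3/2\pi$ is irrational. The time shifts are therefore dense modulo the period. So all spatial means, including the driving pressure gradient, are constant in time.
\end{rem}

\begin{rem}
Since $A$ is arbitrary and $\Sigma$ contains no small numbers, every body oscillates in a suitable array at every small Reynolds number. The constant in \eqref{crit} is exactly the onset of long horizontal waves in the limit $\ell\to\infty$; see \eqref{alpha}. We do not claim stability below it.
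\end{rem}

\subsection{Some technical lemmas}\label{s43}
From now on $u_0$ is as in Theorem \ref{main}.

\begin{lem}\label{spec}
For the isolated body, $\cL$ is injective on $X^{3/2}\times\C^3$ for $s=0$ and for all but countably many $s\in i\R$.
\end{lem}

\begin{proof}
The case $s=0$ follows from Remark \ref{transl}. For imaginary $s\ne0$ we have $|s+i\lambda\xi_1+|\xi|^2|\ge c_s(1+|\xi|^2)$. Hence $\cL$ is real-analytic on each half-axis, and its null vectors lie in $H^1$. By Lemma \ref{high} it is injective for large $|s|$. The analytic Fredholm theorem gives the claim.
\end{proof}

The shear flow formed by the wakes is $\ell^{-1}U(x/\ell)$, where
\begin{equation}\label{U}
U(X)=-A^{-1}G(X_3)\,F',\qquad G(z)=\sum_{j\ne0}\frac{e^{2\pi ijz}}{(2\pi j)^2}.
\end{equation}
The function $G$ is even and Lipschitz. It equals $\frac12(z^2-z+\frac16)$ on $[0,1]$.

We say that periodic fields $u_\ell$ are \emph{modelled on $u_0$} if $u_\ell\to u_0$ in $H^1_{\rm loc}$ and, for every $\epsilon>0$,
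\begin{equation}\label{D}
u_\ell=a+\ell^{-1}P(\cdot/\ell)+r_\ell,\qquad \|U-P\|_{H^1(Q)}+\limsup_{\ell\to\infty}\|r_\ell\|_{X^{1/2}}\le\epsilon .
\end{equation}
Here $a\in C_0^\infty$ and $P$ is a partial Fourier sum of $U$; neither depends on $\ell$.

To detect eigenvalues we allow a plane-wave force of amplitude $d\in\C$. That is, in \eqref{L} we take
\begin{equation}\label{bd}
b=-\Div(u_\ell\otimes w+w\otimes u_\ell)-(H_0+sH_1)\chi+d\,\ell^{-2}e_3\,e^{iq\cdot x/\ell}.
\end{equation}
The next lemma shows that an approximate solution is controlled by two limits, one on each scale. We omit the index of the sequences.

\begin{lem}\label{two}
Let $u_\ell$ be modelled on $u_0$. Along a sequence $\ell\to\infty$, let $(s,q)$ be admissible and convergent, with $s\to s_\infty\in i\R$. In the steady case take $\sigma=\frac12$, $\chi=0$ and $d=0$. In the unsteady case take $\sigma=\frac32$. Suppose that $(w,\chi,d)$ is bounded in $X^\sigma\times\C^3\times\C$ and that $\|w-\cO(b+f)\|_{X^\sigma}\to0$. Then, along a subsequence,
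\begin{gather*}
w\rightharpoonup w_\infty\text{ in }H^1_{\rm loc},\qquad f\rightharpoonup f_\infty,\qquad(\chi,d)\to(\chi_\infty,d_\infty),\\
\ell^{3/2-\sigma}w[g]\to W[g]\quad\text{for each }g\in\Gamma^*,
\end{gather*}
and the following hold.
\begin{itemize}
\item[(i)] Put $\eta=g+q$ and $D_g=\ell^2s+i\lambda\ell\eta_1+|\eta|^2$. Then $|D_g|\ge c$ and
\[
W[g]=\frac{\Pi(\eta)}{D_g}\Big(-i(U\otimes W+W\otimes U)[g]\,\eta+\frac{\ell^{1/2-\sigma}}{A}\langle f\rangle+d\,\delta_{g0}\,e_3\Big)+o(1).
\]
\item[(ii)] Put $W_*=0$ in the steady case, and $W_*=\sum_gW[g]$ in the unsteady case. Then $w_\infty-W_*\in X_\infty^\sigma$ and
\[
w_\infty-W_*=\cO(b_\infty+f_\infty),\qquad w_\infty=s_\infty\chi_\infty\ \text{ in }\Omega_0,
\]
where $b_\infty$ is formed from $u_0,w_\infty,\chi_\infty,s_\infty$ as in \eqref{lin}.
\item[(iii)] If $W$, $w_\infty$, $\chi_\infty$ and $d_\infty$ all vanish, then $\|w\|_{X^\sigma}\to0$.
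\end{itemize}
\end{lem}

\begin{proof}
By Section \ref{s3}, $f$ is bounded. The numbers $\ell^{3/2-\sigma}w[g]$ are uniformly square summable, and uniformly summable if $\sigma=\frac32$. This gives the subsequence.

Insert \eqref{D}. Then $b+f$ splits into four parts: the plane wave, the term with $r_\ell$, the term with $P$, and a remainder $h$. The remainder is bounded in $H^{-1}$ and supported in a fixed ball. By Lemmas \ref{prod} and \ref{oseen}, the term with $r_\ell$ contributes at most $C\epsilon+o(1)$ to $w$ in $X^\sigma$, with $C$ independent of $\epsilon$. Multiplication by $P(\cdot/\ell)$ shifts frequencies by $O(1/\ell)$. So the block $N$ of the contribution of $P$ has $X^\sigma$-norm at most
\begin{equation}\label{Pterm}
\frac{C_\epsilon}{N\ell}\sum_{N/C_\epsilon\le M\le C_\epsilon N}M^\sigma\|w_M\|_2 ,
\end{equation}
where the high part again counts as $N=2$.

(i) The bound on $D_g$ is \eqref{symb}. Take the coefficient $g$ in $w=\cO(b+f)+o(1)$, and multiply by $\ell^{3/2-\sigma}$. The term with $P$ gives the stated convective term, with $P$ in place of $U$. Also $h[g]=A^{-1}\ell^{-3}(\langle h\rangle+O(1/\ell))$. In the steady case $\langle h\rangle=\langle f\rangle$. In the unsteady case $h$ contributes $O(1/\ell)$. Now let $\epsilon\to0$.

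(ii) Along a further subsequence, each block $w_N$, and $w_\hi$, converges locally weakly to a field in $L^2(\R^3)$ with the corresponding spectrum. By Fatou's lemma these limits sum to an element of $X^\sigma_\infty$. It remains to examine the blocks with $N<\delta$ as $\delta\to0$. If $\sigma=\frac12$, their sum is $O(\delta)$ in $L^\infty$.

Let $\sigma=\frac32$. By \eqref{h1} and \eqref{Pterm}, the blocks with $1/(\delta\ell)<N<\delta$ have total norm at most $C\epsilon+C_\epsilon\delta+o(1)$ in $X^{3/2}$, and hence in $L^\infty$. The blocks with $N\le1/(\delta\ell)$ involve a bounded set of $g$, which exhausts $\Gamma^*$ as $\delta\to0$. Their exponentials tend to $1$ locally uniformly. So these blocks produce the constant $W_*$.

We can pass to the limit in the differential equation, tested with compactly supported solenoidal fields. Thus $w_\infty-W_*-\cO(b_\infty+f_\infty)$ is a solenoidal element of $X_\infty^\sigma$ that solves the homogeneous Oseen resolvent equation. Its Fourier transform is locally integrable and supported at $0$, so it vanishes.

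(iii) We have $a\otimes w\to0$ in $L^2$ with fixed support, and hence in $Y^\sigma$. The term with $P$ tends to $0$ in $Y^\sigma$ by the bound \eqref{Pterm}, because $W=0$. As $\epsilon$ is arbitrary, $\cO b\to0$ in $X^\sigma$. Then $f\to0$ by \eqref{L}, and so $w\to0$.
\end{proof}

We shall apply (i) with
\begin{equation}\label{sq}
q=(\kappa,\theta),\qquad s=-i\lambda\kappa_1/\ell+\mu/\ell^2,
\end{equation}
where $\theta\to0$ and $(\mu,\kappa)\in\C\times\R^2$ converges. Then $D_g=\mu+i\lambda\ell g_1+|g+q|^2$. By \eqref{H}, $W[g]=0$ unless $g$ is vertical. So $W(X)=e^{i\kappa\cdot X'}\sum W[g]e^{ig_3X_3}$ solves
\begin{equation}\label{outer}
\mu W-\Delta W+U\cdot\nabla W+W\cdot\nabla U+\nabla\mathsf p=d\,e_3\,e^{i\kappa\cdot X'},\qquad\Div W=0,
\end{equation}
with the limiting values of $\mu,\kappa,d$, and $W_*=W(0)$. Solutions of \eqref{outer} are always understood to be of this form.

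\begin{lem}\label{long}
There are $k_0>0$ and real-analytic functions $\mu^0(k)\in i\R$ and $\kappa^0(k)\in\R^2$ on $(0,k_0)$, with $|\kappa^0(k)|=k$ and $\kappa_1^0$ nonvanishing and nonconstant, such that the following hold.
\begin{itemize}
\item[(a)] For $(\mu,\kappa)$ near $(\mu^0(k),\kappa^0(k))$, every solution of \eqref{outer} with $e_3\cdot W[0]=\mathsf c$ satisfies
\[
d=\mathsf c\,\mathcal D(\mu,\kappa),\qquad W(0)=\mathsf c\,\phi_0(\mu,\kappa)\,e_3,\qquad\phi_0\ne0,
\]
and $W=0$ if $\mathsf c=0$. The function $\mathcal D$ is analytic. It has a simple zero $\mu=\mu_\infty(\kappa)$, and $\mu_\infty(\kappa^0)=\mu^0$. The derivative of $\re\mu_\infty$ with respect to $\arg\kappa$ does not vanish at $\kappa^0$.
\item[(b)] Let $n\ge2$ be an integer. For all $k$ outside a discrete subset of $(0,k_0)$, problem \eqref{outer} with $d=0$ and $(\mu,\kappa)=n(\mu^0(k),\kappa^0(k))$ has only the trivial solution.
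\end{itemize}
\end{lem}

\begin{proof}
Write $\kappa=ke$ with $|e|=1$. Put $R=F'\cdot e/A$ and $\Delta_k=\partial_z^2-k^2$, and omit the factor $e^{i\kappa\cdot X'}$. The vertical component $\phi(z)$ of $W$ satisfies the Orr--Sommerfeld equation
\begin{equation}\label{OS}
(\mu-ikRG-\Delta_k)\Delta_k\phi+ikRG''\phi=-k^2d .
\end{equation}
The left side defines an analytic family of Fredholm operators of index $0$ from $H^2(\R/\mathbb Z)$ to $H^{-2}(\R/\mathbb Z)$. The component of $W$ along $e$ is $i\phi'/k$. The remaining component solves $(\mu-ikRG-\Delta_k)W_\perp={\rm const}\cdot G'\phi$. So $\phi$ determines $W$ when $\re\mu>-k^2$.

Write $\phi=\mathsf c+\psi$ with $\int_0^1\psi=0$. Since $G\phi''-G''\phi$ is a derivative, the mean of \eqref{OS} reads
\[
d=(\mu+k^2)\mathsf c-ikR\int_0^1G\psi .
\]
The rest of \eqref{OS} is, modulo constants,
\[
(\mu-ikRG-\Delta_k)\Delta_k\psi+ikRG''\psi=-ikR\,\mathsf c\,(G''+k^2G).
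\]
At $k=\mu=0$ the operator on the left is $-\partial_z^4$. Hence, for small $k,\mu$ and bounded $R$, there is a unique solution
\[
\psi=ikR\,\mathsf c\,\big(\partial_z^{-2}G+O(|k|+|\mu|)\big),
\]
which is analytic in the parameters. By uniqueness $\psi$ is even. So the horizontal components of $W$ are odd, and $W(0)=\mathsf c\,(1+O(k))\,e_3$. We obtain $d=\mathsf c\,\mathcal D$ with
\[
\mathcal D=\mu+k^2-k^2R^2\beta(\mu,k,R),\qquad
\beta(0,0,R)=\int_0^1|\partial_z^{-1}G|^2=\sum_{j\ne0}\frac1{(2\pi j)^6}=\frac1{30240},
\]
where $\beta$ is analytic. Put $R_*=\sqrt{30240}=12\sqrt{210}$. The only small zero of $\mathcal D$ is simple and has the form
\begin{equation}\label{alpha}
\mu=k^2\alpha(k,R),\qquad\alpha(0,R)=R^2/R_*^2-1,
\end{equation}
with $\alpha$ analytic. Near $(0,R_*)$, the equation $\re\alpha=0$ defines an analytic function $R(k)$ with $R(0)=R_*$.

By \eqref{crit}, there are two unit vectors $e$ with $F'\cdot e=AR_*$. They are not parallel to each other or to $F'$. One of them has a nonzero first component. Continue it analytically to $e(k)$ with $F'\cdot e(k)=AR(k)$, and set
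\[
\kappa^0(k)=k\,e(k),\qquad\mu^0(k)=k^2\alpha(k,R(k)).
\]
Both $\partial_R\re\alpha$ and the derivative of $R$ with respect to $\arg\kappa$ are nonzero there. This proves (a).

If (b) fails for some $n$, the analytic Fredholm theorem shows that the corresponding operator \eqref{OS} is singular for every $k\in(0,k_0)$. For small $k$ this means
\[
\alpha(k,R(k))=n\,\alpha(nk,R(k)).
\]
The real part gives $R(nk)=R(k)$, so $R\equiv R_*$. Comparing Taylor coefficients then gives $\alpha(k,R_*)\equiv0$. So the operator \eqref{OS} with $\mu=0$ and $R=R_*$ is singular for all small $k>0$, and by analyticity for all $k>0$. But testing with $\bar\phi$ shows that a null vector satisfies
\[
k^4\|\phi\|_2^2+2k^2\|\phi'\|_2^2\le kR_*\|G'\|_\infty\|\phi\|_2\|\phi'\|_2,
\]
which is impossible for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s44}
\

\textbf{Part 1: the equilibrium.}
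In this part $s=0$ and $q=0$. Let $h\in H^{-1}$ have compact support, let $a\in C_0^\infty$, and let $P$ be a $\Gamma$-periodic trigonometric polynomial. Put $U_h=A^{-1}G(X_3)\langle h\rangle'$. We claim that
\begin{equation}\label{key}
\limsup_{\ell\to\infty}\|\cO_\ell h-a-\ell^{-1}P(\cdot/\ell)\|_{X_\ell^{1/2}}\le\|\cO_\infty h-a\|_{X_\infty^{1/2}}+C\|U_h-P\|_{H^1(Q)} .
\end{equation}
Fix $\delta>0$ and consider three ranges of frequencies.

The squared norms of the blocks with $N\ge\delta$, and of the high part, are Riemann sums. They converge to the corresponding quantities for $\cO_\infty h-a$. For the high part one first approximates $h$ by test functions, using \eqref{h1}.

The blocks with $1/(\delta\ell)<N<\delta$ contribute $O(\delta^{1/2})$ for small $\delta$, by \eqref{h2} and \eqref{bern}.

The remaining blocks involve a bounded set of $g$. For $g\ne0$,
\[
\ell\,(\cO_\ell h)[g]=\frac{\Pi(g)\,(\langle h\rangle+o(1))}{A\,(i\lambda\ell g_1+|g|^2)}\longrightarrow U_h[g]
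\]
by \eqref{H}, while $\ell\,a[g]\to0$ for all $g$. After rescaling, these blocks contribute at most $C\|U_h-P\|_{H^1(Q)}$ in the limit. This proves \eqref{key}.

Let $f_0$ be the reaction of $u_0$, so that $u_0=\cO_\infty(f_0-\Div(u_0\otimes u_0))$ and $\langle f_0\rangle=-F$. Choose real $a_j\in C_0^\infty$ and partial Fourier sums $P_j$ of $U$ with
\[
\|u_0-a_j\|_{X^{1/2}}+\|U-P_j\|_{H^1(Q)}\le1/j,
\]
and set $u_{\ell,j}=a_j+\ell^{-1}P_j(\cdot/\ell)$. We have $\Div(P_j\otimes P_j)=0$, and the mixed terms in $u_{\ell,j}\otimes u_{\ell,j}$ are $O(1/\ell)$ in $Y^{1/2}$. Apply \eqref{key} with $h=f_0-\Div(a_j\otimes a_j)$, for which $U_h=U$, and then with $h=0$. For $i\le j$ we get
\begin{gather*}
\limsup_\ell\big\|u_{\ell,j}-\cO\big(f_0-\Div(u_{\ell,j}\otimes u_{\ell,j})\big)\big\|_{X^{1/2}}\le C/j,\\
\limsup_\ell\|u_{\ell,j}-u_{\ell,i}\|_{X^{1/2}}\le C/i .
\end{gather*}
Let $j=j(\ell)\to\infty$ slowly enough, and put $\tilde u_\ell=u_{\ell,j(\ell)}$. Then $\tilde u_\ell$ is modelled on $u_0$. It differs by $o(1)$ in $X^{1/2}$ from $y_\ell=\cO(f_0-\Div(\tilde u_\ell\otimes\tilde u_\ell))$. Since $\cG f_0=0$,
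\[
\Phi(\tilde u_\ell)=\tilde u_\ell-y_\ell+\cE(y_\ell|_{\Omega_0}+V)\to0\qquad\text{in }X^{1/2}.
\]

The inverse of $\cL^0=D\Phi(\tilde u_\ell)$ is uniformly bounded in $X^{1/2}$. Otherwise there would be a sequence with $\|w\|_{X^{1/2}}=1$ and $\cL^0w\to0$, to which Lemma \ref{two} applies. By (ii) and the regularity of $u_0$, we have $w_\infty=0$ and $f_\infty=0$. By (i), $W$ has zero mean, is horizontal, and depends only on $X_3$. Its convective term therefore vanishes, and (i) gives $W=0$. This contradicts (iii).

The quadratic part of $\Phi$ is uniformly bounded. So the contraction principle gives a real zero $u_\ell=\tilde u_\ell+o(1)$ of $\Phi$. It is modelled on $u_0$, and $\cL^0$ is invertible at $u_\ell$. This proves (a).

\medskip
\textbf{Part 2: the critical mode.}
Fix $k_*\in(0,k_0)$, and numbers $\theta=\theta_\ell\to0$ with $\theta/2\pi$ irrational. Define $(s,q)$ by \eqref{sq}, for $(\mu,\kappa)$ near $(\mu^0(k_*),\kappa^0(k_*))$. These parameters are admissible, with a suitable $c_0$, when $\kappa$ is real and $\re\mu\ge0$. With $b$ as in \eqref{bd}, consider the bordered operator on $X^{3/2}\times\C^3\times\C$,
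\[
\mathcal B(w,\chi,d)=\big(w-\cO(b+f),\ (ms^2+K)\chi+\langle f\rangle,\ e_3\cdot w[0]\big).
\]
It is a compact perturbation of the identity.

At the point $(\mu^0(k_*),\kappa^0(k_*))$ its inverse is uniformly bounded. Otherwise, apply Lemma \ref{two} to a normalized sequence with $\mathcal B(w,\chi,d)\to0$. Lemma \ref{long}(a) with $\mathsf c=0$ gives $W=0$ and $d_\infty=0$. Then (ii) and Lemma \ref{spec} give $w_\infty=0$ and $\chi_\infty=0$. This contradicts (iii).

Conjugate with $e^{iq\cdot x/\ell}$, and read $|\xi|^2$ as $\xi\cdot\xi$. Then $\cO$ and $S$ extend holomorphically to a complex neighborhood of this point that does not depend on $\ell$. The bounds on $\cO$ persist, because $\re D_g\ge c(1+|g|^2)$ there. By Cauchy's estimates, $S^{-1}$, and then $\mathcal B^{-1}$, are holomorphic and uniformly bounded on a smaller fixed neighborhood. Put
\[
(w_\ell,\chi_\ell,d_\ell)(\mu,\kappa)=\mathcal B^{-1}(0,0,1).
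\]
For real $\kappa$ and $\re\mu\ge0$, Lemmas \ref{two}(i) and \ref{long}(a) give $d_\ell\to\mathcal D$. By Vitali's theorem the convergence is locally uniform in the complex neighborhood.

Hence $d_\ell$ has a simple zero $\mu=\mu_\ell(\kappa)$, and $\mu_\ell\to\mu_\infty$ with all derivatives. At this zero, $(w_\ell,\chi_\ell)$ is a nontrivial solution of \eqref{lin}. Choosing a real $\kappa$ with $\re\mu_\infty(\kappa)>0$ proves (b).

By the implicit function theorem, there are a small open interval $I\ni k_*$, independent of $\ell$, and real-analytic curves $\kappa^\ell(k)$, $k\in I$, such that
\[
|\kappa^\ell(k)|=k,\qquad\re\mu_\ell(\kappa^\ell(k))=0,\qquad\kappa^\ell\to\kappa^0\ \text{ uniformly}.
\]
On this \emph{neutral curve} we write $q=q^\ell(k)$ and $s=-i\zeta^\ell(k)$. Then $\zeta^\ell=\lambda\kappa_1^\ell/\ell+O(\ell^{-2})$ is real.

The bodies move in these modes. To see this, take any sequence of points on the neutral curves with $\ell\to\infty$, and pass to a subsequence. By Lemmas \ref{two}(ii) and \ref{long}(a), $w_\infty$ solves the steady linearized problem with velocity $\phi_0e_3$ at infinity. By Remark \ref{transl}, $w_\infty-z_{\chi_\infty}$ is $\phi_0$ times the solution of \eqref{Z}. Therefore $K\chi_\infty=\phi_0Z\ne0$. It follows that
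\begin{equation}\label{move}
\chi_\ell\ne0\quad\text{on the whole neutral curve, for large }\ell .
\end{equation}

\medskip
\textbf{Part 3: the higher harmonics.}
Call $k\in I$ \emph{$n$-resonant} if \eqref{lin} has a nontrivial solution at
\[
(s,q)=(-in\zeta^\ell(k),\ nq^\ell(k)).
\]
Note that $nq^\ell(k)\notin\Gamma^*$, by the choice of $\theta$. The forms $\mathfrak a_s$ are analytic Fredholm families. So, for given $\ell$ and $n$, the $n$-resonant points either fill $I$ or are isolated. We claim that for large $\ell$ the first alternative occurs for no $n\ge2$.

Suppose that it occurs along a sequence $\ell\to\infty$, with $n=n(\ell)\ge2$. By Lemma \ref{high}, $n|\zeta^\ell(k)|$ is bounded. So we may assume that $n/\ell\to t\in[0,\infty)$, and that $n$ is either constant or tends to infinity. Choose $k\in I$ such that the operator $\cL$ of the isolated body is injective at
\[
s_\infty=-it\lambda\kappa_1^0(k).
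\]
If $n$ is constant, require also that $k$ is not exceptional in Lemma \ref{long}(b). By Lemma \ref{spec}, and since $\kappa^0_1$ is analytic and nonconstant, these conditions exclude only countably many $k$.

Apply Lemma \ref{two}, with $d=0$, to normalized solutions at this $k$. If $n$ is constant, Lemma \ref{long}(b) gives $W=0$. If $n\to\infty$, reduce $nq^\ell$ modulo $\Gamma^*$ to a bounded sequence. Then $|D_g|\ge cn\ell-C_g\ell\to\infty$ for each $g$, and again $W=0$. By (ii) and the choice of $k$, we have $w_\infty=0$ and $\chi_\infty=0$. This contradicts (iii), and the claim follows.

Thus, for every large $\ell$, we can fix $k\in I$ that is $n$-resonant for no $n\ge2$.

\medskip
\textbf{Part 4: the periodic motions.}
Now $\ell$ and $k$ are fixed, and we perform a Lyapunov--Schmidt reduction. We keep $|\kappa|=k$ and $\re\mu=0$ in \eqref{sq}, and write $s=-i\zeta$. The two real parameters $\Lambda=(\operatorname{Im}\mu,\arg\kappa)$ vary near their value $\Lambda_0$ on the neutral curve. The function $d_\ell$ equals $\mu-\mu_\ell(\kappa)$ times a nonvanishing factor, and $\re\mu_\ell$ has nonzero angular derivative. Hence
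\begin{equation}\label{diffeo}
\Lambda\mapsto d_\ell\in\C\ \text{ is a local diffeomorphism that vanishes at }\Lambda_0 .
\end{equation}

We look for a solution of the form
\[
\tilde v=V+u_\ell+\sum_{n\in\mathbb Z}w^{(n)}e^{-in\zeta t},\qquad\chi_\gamma=\sum_{n\in\mathbb Z}\chi^{(n)}e^{in(q\cdot\gamma-\zeta t)} .
\]
The terms $n$ and $-n$ are complex conjugates. The field $w^{(n)}\in\cV_{nq}$ equals $-in\zeta\chi^{(n)}$ in $\Omega_0$, and $w^{(0)}$ has zero mean. The $n$-th Fourier coefficient in time of the transformed equation \eqref{weak} is $nq$-Bloch. The Bloch periodization of a test field lies in $\cV_{nq}$, and has zero mean if $n=0$. It is therefore enough to solve
\begin{equation}\label{modes}
\mathfrak a_{-in\zeta}(w^{(n)},\cdot)=\mathcal N^{(n)}\quad\text{on }\cV_{nq},\qquad n\ne0,
\end{equation}
together with the steady problem \eqref{lin} for $(w^{(0)},\chi^{(0)})$ with the extra force $\mathcal N^{(0)}$. Here the $\mathcal N^{(n)}$ are the Fourier coefficients of the terms of order at least two. They are integrals over $Q_\ell$, so we regard them as functionals on $H^1(Q_\ell)$.

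Put $\langle n\rangle=1+|n|$ and $\|w\|_{(n)}=\|\nabla w\|_2+\langle n\rangle^{1/2}\|w\|_2$, and let $\|\cdot\|_{(n)}^*$ be the dual norm. On conjugate-symmetric sequences ${\sf z}=(w^{(n)},\chi^{(n)})_n$ in $H^1(Q_\ell)\times\C^3$ we use the norm
\[
\|{\sf z}\|=\sum_n\langle n\rangle\big(\|w^{(n)}\|_{(n)}+\langle n\rangle^{3/2}|\chi^{(n)}|\big).
\]
This space does not depend on $\Lambda$. For small ${\sf z}_1,{\sf z}_2$ we have
\begin{equation}\label{NL}
\sum_n\langle n\rangle\|\mathcal N^{(n)}({\sf z}_1)-\mathcal N^{(n)}({\sf z}_2)\|_{(n)}^*\le C(\|{\sf z}_1\|+\|{\sf z}_2\|)\,\|{\sf z}_1-{\sf z}_2\| .
\end{equation}
Indeed, Fourier series that are absolutely summable with weight $\langle n\rangle$ form a Banach algebra. The norm $\|{\sf z}\|$ controls $\chi$ and $\dot\chi$ in this algebra, and $w$ in its $H^1$-valued version. Together with $H^1\subset L^4$, this handles the convective term and all terms in \eqref{terms} except the first. For $c\,\partial_tw$ we use
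\[
\langle n\rangle\,\|c^{(n-j)}\,j\,w^{(j)}\|^*_{(n)}\le\langle n-j\rangle^{1/2}\|c^{(n-j)}\|_\infty\,\langle j\rangle^{3/2}\|w^{(j)}\|_2 .
\]

For $n=1$ we relax \eqref{modes}. We add the plane-wave force of \eqref{bd}, with unknown amplitude $d$, and we impose $e_3\cdot w^{(1)}[0]=\varepsilon$. All the linear problems are now Fredholm of index $0$ and injective at $\Lambda_0$:
\begin{itemize}
\item for $n=0$, by Part 1 and Remark \ref{transl};
\item for $n=\pm1$, by the invertibility of $\mathcal B$;
\item for $|n|\ge2$, by Part 3.
\end{itemize}
Each solution operator is continuous in $\Lambda$. They are bounded from $\|\cdot\|^*_{(n)}$ to $\|\cdot\|_{(n)}$, uniformly in $n$ and in $\Lambda$ near $\Lambda_0$. For large $|n|$ this is Lemma \ref{high}, and for the finitely many other $n$ it follows from continuity. Also $\langle n\rangle^{3/2}|\chi^{(n)}|\le C\|w^{(n)}\|_{(n)}$ for $n\ne0$.

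The relaxed system thus takes the form
\[
{\sf z}=\varepsilon\,{\sf z}_*(\Lambda)+\mathcal R(\Lambda)\,\mathcal N({\sf z}),
\]
where ${\sf z}_*$ consists of $(w_\ell,\chi_\ell)$ and its conjugate, and $\mathcal R$ is uniformly bounded and strongly continuous. By \eqref{NL} and the contraction principle, for small $\varepsilon$ it has a solution that depends continuously on $\Lambda$. Uniformly in $\Lambda$,
\[
{\sf z}=\varepsilon\,{\sf z}_*(\Lambda)+O(\varepsilon^2),\qquad d/\varepsilon=d_\ell(\Lambda)+O(\varepsilon).
\]
By \eqref{diffeo} and Brouwer's theorem, $d=0$ for some $\Lambda=\Lambda_0+O(\varepsilon)$. For this $\Lambda$ the added force vanishes, and we have a time-periodic solution of \eqref{array}.

The bound on ${\sf z}$ gives the regularity stated in (c). Local regularity for the Stokes system then shows that the equations hold almost everywhere. The mean velocity is $V$, because $w^{(0)}$ has zero mean and no other $w^{(n)}$ contains the frequency $0$. Finally, the expansion of $\chi_\gamma$ holds with $\chi_*=2\chi_\ell(\Lambda_0)$, which is nonzero by \eqref{move}. This completes the proof of Theorem \ref{main}. \hfill$\square$

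\begin{thebibliography}{99}

\bibitem{AK} Arioli, G., Koch, H., A Hopf bifurcation in the planar Navier--Stokes equations, {\it J. Math. Fluid Mech.} {\bf 23} (2021)

\bibitem{Bl} Blevins, R.D., {\it Flow-Induced Vibration}, Van Nostrand Reinhold, New York (1990)

\bibitem{BGG1} Bonheure, D., Galdi, G.P., Gazzola, F., Stability of equilibria and bifurcations for a fluid-solid interaction problem, arXiv:2406.04162 (2024)

\bibitem{BGG2} Bonheure, D., Galdi, G.P., Gazzola, F., Flow-induced oscillations via Hopf bifurcation in a fluid-solid interaction problem, arXiv:2406.04198 (2024)

\bibitem{BT} Buffoni, B., Toland, J., {\it Analytic Theory of Global Bifurcation}, Princeton University Press (2003)

\bibitem{CWW} Chen, R.M., Walsh, S., Wheeler, M.H., Global bifurcation for monotone fronts of elliptic equations, arXiv:2005.00651 (2020)

\bibitem{CP} Cheng, H., Papanicolaou, G., Flow past periodic arrays of spheres at low Reynolds number, {\it J. Fluid Mech.} {\bf 335}, 189--212 (1997)

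\bibitem{CDMV} Colombo, M., Dolce, M., Montalto, R., Ventura, P., Long-wave instability of periodic shear flows for the 2D Navier--Stokes equations, arXiv:2509.18070 (2025)

\bibitem{Ga07} Galdi, G.P., Further properties of steady-state solutions to the Navier--Stokes problem past a three-dimensional obstacle, {\it J. Math. Phys.} {\bf 48} (2007)

\bibitem{Ga11} Galdi, G.P., {\it An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd edition, Springer, New York (2011)

\bibitem{Ga22} Galdi, G.P., Mathematical analysis of flow-induced oscillations of a spring-mounted body in a Navier--Stokes liquid, arXiv:2207.02358 (2022)

\bibitem{Ha} Hasimoto, H., On the periodic fundamental solutions of the Stokes equations and their application to viscous flow past a cubic array of spheres, {\it J. Fluid Mech.} {\bf 5}, 317--328 (1959)

\bibitem{Ho} H\"ormander, L., Estimates for translation invariant operators in $L^p$ spaces, {\it Acta Math.} {\bf 104}, 93--140 (1960)

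\bibitem{MS} Meshalkin, L.D., Sinai, Ya.G., Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, {\it J. Appl. Math. Mech.} {\bf 25}, 1700--1705 (1961)

\bibitem{NA} Natarajan, R., Acrivos, A., The instability of the steady flow past spheres and disks, {\it J. Fluid Mech.} {\bf 254}, 323--344 (1993)

\bibitem{PPL} Pa\"idoussis, M., Price, S., de Langre, E., {\it Fluid-Structure Interactions: Cross-Flow-Induced Instabilities}, Cambridge University Press (2010)

\bibitem{Yu} Yudovich, V.I., Instability of parallel flows of a viscous incompressible fluid with respect to spatially periodic perturbations (Russian), in {\it Numerical Methods for Solving Problems of Mathematical Physics}, Nauka, Moscow (1966)

\end{thebibliography}

\end{document}
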